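\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Airy}{\mathcal{A}_2}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumpt}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{A short proof of the variational formula for TASEP with random initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
For TASEP with an initial profile that rescales to a Brownian motion, Chhita, Ferrari and Spohn expressed the limiting height distribution through a variational problem for the Airy$_2$ process. We give a short proof whose only input from exact solvability is the finite-dimensional convergence for the step initial condition. The theorem needs a growth condition on the initial profile, which is used in the original proof but absent from the original statement. We show that this condition is necessary as well as sufficient, and that it can fail even for spatially homogeneous initial data.
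\end{abstract}

\section{Introduction}
A one-dimensional interface in the Kardar-Parisi-Zhang (KPZ) class fluctuates on the scale $t^{1/3}$, and on this scale it remembers how it was started. For the totally asymmetric simple exclusion process (TASEP), a wedge leads to the GUE Tracy-Widom law~\cite{Jo00} and equilibrium leads to the Baik-Rains law~\cite{BR00,FS06}. Chhita, Ferrari and Spohn~\cite{CFS18} considered initial heights which look, on large scales, like a Brownian motion with diffusion coefficient $\sigma^2$. Their main result, Theorem~2.2 of~\cite{CFS18}, identifies the limit law as
\begin{equation}\label{eqF}
F^{(\sigma)}(s)=\Pb\Big(\max_{u\in\R}\big[\sqrt2\sigma B(u)+\Airy(u)-u^2\big]\le s\Big),
\end{equation}
with $B$ a standard two-sided Brownian motion and $\Airy$ an independent Airy$_2$ process. The purpose of this note is to prove this result by a simpler argument.

The starting point is that the height grown from a wedge converges to $\Airy(u)-u^2$ at finitely many points. To pass to a maximum over all $u$, one has to rule out contributions from far away and from narrow spikes between these points. In~\cite{CFS18} this is done in last passage percolation, following the strategy of Corwin, Liu and Wang~\cite{CLW16}. The proof combines the tightness theorem of Cator and Pimentel~\cite{CP15}, a functional slow-decorrelation theorem, and a steepest descent analysis of the half-flat correlation kernel. Ferrari and Occelli~\cite{FO18} replaced the last ingredient by a comparison with stationary models. They still need slow decorrelation, as well as exit point estimates, which they derive from one-point tail bounds. Closest to our approach is the work of Gernholt~\cite{Ger24}, who treats deterministic data and outlines the random case. She starts from a finite-time identity for particle positions and then uses comparison inequalities with stationary TASEP together with one-point estimates. The formula can also be read off from the convergence to the KPZ fixed point~\cite{MQR21} or to the directed landscape~\cite{DV21,ACH24}. These theorems say much more and their proofs are much longer.

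The proof in Section~\ref{sectVar} uses no last passage percolation, slow decorrelation or exit points, and it imports no tail bound or tightness result for TASEP. It rests on three facts, each proved below in a few lines. First, a single update is self-adjoint for the min-plus pairing of height functions. This gives the variational formula exactly at finite time. The resulting identity is known as skew time reversibility~\cite{MQR21}; see also~\cite{Sep98,Ger24}. Second, one exponential moment of the current is explicit for two-sided Bernoulli data. This is the TASEP form of an identity of Rains~\cite{Rai00}, whose use for tail bounds is due to Emrah, Janjigian and Sepp\"al\"ainen~\cite{EJS21}; see Landon and Sosoe~\cite{LS23} for the six-vertex model and ASEP. Third, the difference between the wedge solution and any coupled solution is unimodal. This is an instance of the monotonicity of sign changes that goes back to Liggett~\cite{Lig76}, and the idea of controlling increments by those of a stationary process is taken from~\cite{CP15}.

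The simplification comes from the way these facts are combined. Inserting the second into the first bounds the whole wedge profile at once, so that no maximal inequality is needed. By the third, the comparison with a stationary process holds on a half-line as soon as it holds for a single increment, and a single increment is controlled by the finite-dimensional convergence.

The statement of the theorem needs one correction. In~\cite{CFS18} the initial profile is only assumed to converge uniformly on bounded sets. Equation~(2.17) of that paper deduces from this that the profile respects a parabolic barrier on an unbounded range of rescaled positions. The deduction is not valid in general, and in~\cite{FO18} such a barrier appears as a separate hypothesis. We also assume one, see Assumption~\ref{assB}. This loses nothing: in Section~\ref{sectNec} we show that the conclusion of the theorem implies the assumption. Thus the proof covers every initial condition admitted in~\cite{CFS18} for which the conclusion is true. Appendix~\ref{appExample} gives a spatially homogeneous initial condition for which it is false.

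\section{Derivation of the variational formula}\label{sectVar}
\subsection{TASEP and its height function}
In TASEP each site $j\in\Z$ has an occupation variable $\eta_j\in\{0,1\}$ and an independent Poisson clock of rate one. When the clock at $j$ rings, a particle at $j$ moves to $j+1$ if that site is empty. Initial conditions are always independent of the clocks. With $J(t)$ the number of jumps from $0$ to $1$ up to time $t$, the height function is determined by
\begin{equation}
h(0,t)=2J(t),\qquad h(j,t)-h(j-1,t)=1-2\eta_j(t).
\end{equation}

Call $g:\Z\to\Z$ a \emph{path} if its increments are $\pm1$, and extend paths to $\R$ by linear interpolation. A ring at $j$ acts on the height by the map $U_j$ which changes only the value at $j$, according to
\begin{equation}\label{eqU}
(U_jg)(j)=1+\min\{g(j-1),g(j+1)\}.
\end{equation}
Almost surely there are sites arbitrarily far to the left and to the right which are \emph{silent}, meaning that their clocks do not ring during $[0,t]$. Between two silent sites the evolution is a finite composition of maps $U_j$.

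Let $w(y,t)$ be the height started from the wedge $w(y,0)=|y|$, that is, from the step initial condition. We write $N=(t/2)^{1/3}$ throughout and set
\begin{equation}
A_t(u)=\frac{t/2-w(2N^2u,t)}{N},\qquad X_t(u)=-\frac{h(2N^2u,0)}{N}.
\end{equation}
These two processes are independent. We use the known result
\begin{equation}\label{eqInput}
A_t(u)\to\Airy(u)-u^2\quad\text{in finite-dimensional distributions as }t\to\infty,
\end{equation}
see~\cite{BF08}, and~\cite{CFP10} for the formulation in terms of heights. The process $\Airy$ is stationary with continuous paths, and its one-point law, the GUE Tracy-Widom law, has no atoms~\cite{PS02}.

The first assumption is Assumption~2.1 of~\cite{CFS18}, whose constant $\gamma$ equals $1$ for this model. The second is the growth condition.
\begin{assumpt}\label{assA}
For some $\sigma\ge0$, the process $x\mapsto\ell^{-1/2}h(\ell x,0)$ converges weakly to $\sigma B$ as $\ell\to\infty$, for the topology of uniform convergence on bounded sets.
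\end{assumpt}
\begin{assumpt}\label{assB}
The random variables $G_t=\max_{u\in\R}[X_t(u)-u^2/2]$ are tight as $t\to\infty$, that is, $\lim_{R\to\infty}\limsup_{t\to\infty}\Pb(G_t>R)=0$.
\end{assumpt}

\begin{thm}\label{thmMain}
Under Assumptions~\ref{assA} and~\ref{assB},
\begin{equation}\label{eqMain}
\lim_{t\to\infty}\Pb\big(h(0,t)\ge t/2-s(t/2)^{1/3}\big)=F^{(\sigma)}(s)\quad\text{for all }s\in\R.
\end{equation}
\end{thm}

The next statement shows that Theorem~\ref{thmMain} is optimal. It plays no role in its proof.
\begin{prop}\label{propSharp}
(a) If \eqref{eqMain} holds, then so does Assumption~\ref{assB}.\\
(b) There is a translation invariant law for $\{\eta_j(0),j\in\Z\}$ which satisfies Assumption~\ref{assA} but neither Assumption~\ref{assB} nor \eqref{eqMain}.
\end{prop}

\begin{remark}\label{remMoment}
Assumption~\ref{assB} holds whenever $\E\max_{|y|\le\ell}|h(y,0)|\le C\sqrt\ell$ for all $\ell\ge1$. Indeed, Markov's inequality gives, for $N\geq 1$,
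\[
\Pb(G_t>R)\le\sum_{k\ge0}\Pb\Big(\max_{|u|\le k+1}X_t(u)>R+\tfrac12k^2\Big)\le\sum_{k\ge0}\frac{C\sqrt{2(k+1)}}{R+k^2/2},
\]
which tends to $0$ as $R\to\infty$. This covers the examples of~\cite{CFS18}, where the slopes $s_j=1-2\eta_j(0)$ form a stationary Markov chain that repeats its value with probability $\alpha\in[0,1)$. There $h(j,0)+\frac{2\alpha-1}{2-2\alpha}s_j$, $j\ge0$, is a martingale with bounded increments, the negative side is symmetric, and Doob's inequality applies. In these examples $\sigma^2=\alpha/(1-\alpha)$. For $\alpha=1/2$, comparison with~\cite{FS06} shows as in~\cite{CFS18} that $F^{(1)}$ is the Baik-Rains distribution.
\end{remark}

\begin{remark}
The Brownian nature of the limit matters only for the continuity of $F^{(\sigma)}$. If Assumption~\ref{assB} holds and $X_t$ converges weakly to any continuous process $X$, the same proof gives convergence in distribution to $\max_u[X(u)+\Airy(u)-u^2]$. The initial condition may then depend on $t$. To observe the height at $2N^2\xi$ instead of $0$, replace $A_t(u)$ by $A_t(u-\xi)$.
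\end{remark}

\subsection{Proof of Theorem~\ref{thmMain}}
There are three ingredients: (a) the variational formula at finite time, Lemma~\ref{lemDual}, (b) a parabolic upper bound on $A_t$, Proposition~\ref{propParabola}, and (c) a comparison of $A_t$ with a random walk, Proposition~\ref{propCompare}. We first deduce the theorem and then prove the ingredients.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Lemma~\ref{lemDual}, the probability in \eqref{eqMain} equals $\Pb(Z_t\le s)$, where
\begin{equation}\label{eqZ}
Z_t=\max_{u\in\R}\,[A_t(u)+X_t(u)].
\end{equation}
For positive integers $M,n$, let $Z_t^M$ and $Z_t^{M,n}$ be the maxima restricted to $[-M,M]$ and to $[-M,M]\cap n^{-1}\Z$. Define $Z$, $Z^M$, $Z^{M,n}$ in the same way from $\sqrt2\sigma B(u)+\Airy(u)-u^2$. By Assumption~\ref{assA} with $\ell=2N^2$, the process $X_t$ converges weakly to $\sqrt2\sigma B$.

\emph{Restriction to a bounded interval.} Under the step initial condition, the leading particle and the leading hole each make a Poisson$(t)$ number of jumps. Since $N^2\gg\sqrt t$, with probability tending to one we have $w(y,t)=|y|$ for all $|y|\ge t+2N^2$. On either half-line, $|y|+h(y,0)$ is non-decreasing in $|y|$. On this event the maximum in \eqref{eqZ} is therefore attained in $|u|\le N+1$.

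Given $\e>0$, Proposition~\ref{propParabola}, Assumption~\ref{assB} and \eqref{eqInput} provide an $R$ such that, for large $t$ and with probability at least $1-\e$,
\[
A_t(0)\ge-R\quad\text{and}\quad A_t(u)+X_t(u)\le2R+1+|u|-\tfrac12u^2\ \text{ for all }|u|\le N+1.
\]
The last bound is below $-R\leq A_t(0)+X_t(0)$ once $|u|$ exceeds a constant depending only on $R$. Hence
\begin{equation}\label{eqLoc}
\lim_{M\to\infty}\limsup_{t\to\infty}\Pb(Z_t\ne Z_t^M)=0.
\end{equation}

\emph{Restriction to a grid.} Fix $M$ and let $\omega_n(f)=\sup_{|u|\le M}[f(u)-f(\lceil nu\rceil/n)]$. Then
\[
0\le Z_t^M-Z_t^{M,n}\le\omega_n(A_t)+\omega_n(X_t).
\]
Given $\e>0$, take $S_t$ from Proposition~\ref{propCompare}. For large $t$, with probability at least $1-\e$, the function $A_t-S_t$ is non-decreasing on $[-M,M]$, and then $\omega_n(A_t)\le\omega_n(S_t)$. Both $S_t$ and $X_t$ converge weakly to continuous processes, and $\e$ is arbitrary. So for every $\delta>0$,
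\begin{equation}\label{eqGrid}
\lim_{n\to\infty}\limsup_{t\to\infty}\Pb(Z_t^M-Z_t^{M,n}>\delta)=0.
\end{equation}

\emph{Passage to the limit.} By \eqref{eqInput} and independence, $Z_t^{M,n}\to Z^{M,n}$ in distribution. By continuity, $Z^{M,n}\to Z^M$ a.s.\ as $n\to\infty$. Letting $t\to\infty$ in Proposition~\ref{propParabola} at finitely many points and using continuity again, we find
\begin{equation}\label{eqAiryGrowth}
\sup_{u\in\R}\,[\Airy(u)-|u|]<\infty\quad\text{a.s.}
\end{equation}
Thus the maximum $Z$ is attained and $Z^M\to Z$ a.s. The standard approximation theorem for weak convergence~\cite[Theorem~3.2]{Bil99}, applied with \eqref{eqGrid} and then with \eqref{eqLoc}, gives $Z_t\to Z$ in distribution. By Lemma~\ref{lemAtoms} the law of $Z$ has no atoms, so \eqref{eqMain} holds for every $s$.
\end{proof}

We turn to the ingredients, beginning with the finite-time formula.
\begin{lem}\label{lemDual}
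For any initial condition, $h(0,t)$ has the same law as $\min_{y}[w(y,t)+h(y,0)]$.
\end{lem}
\begin{proof}
For paths $f,g$ put $\langle f,g\rangle=\inf_{y\in\Z}[f(y)+g(y)]$; the infimum over $\R$ is the same. Since $1+g(j)\ge g(j\pm1)$, we get from \eqref{eqU} that
\[
(U_jf)(j)+g(j)\ge\min_\pm\,[f(j\pm1)+g(j\pm1)].
\]
So the site $j$ can be omitted from $\langle U_jf,g\rangle$, and by symmetry
\[
\langle U_jf,g\rangle=\inf_{y\in\Z\setminus\{j\}}[f(y)+g(y)]=\langle f,U_jg\rangle.
\]
Let $j_-<0<j_+$ be the silent sites nearest to the origin, and let $j_1,\dots,j_n$ be the locations of the rings between them, in chronological order. The wedge $w_0(y)=|y|$ satisfies $\langle w_0,g\rangle=g(0)$ for every path $g$. Therefore
\[
h(0,t)=\langle w_0,U_{j_n}\cdots U_{j_1}h(\cdot,0)\rangle=\langle U_{j_1}\cdots U_{j_n}w_0,h(\cdot,0)\rangle.
\]
Rings outside $[j_-,j_+]$ do not affect the evolving wedge, which has no local minimum there. Hence $U_{j_1}\cdots U_{j_n}w_0$ is the wedge evolved with the clocks on $[0,t]$ reversed in time, and it has the law of $w(\cdot,t)$.
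\end{proof}

For $-1<a\le b<1$, let $\nu_{a,b}$ be the product measure under which the slope $1-2\eta_j$ has mean $a$ for $j\le0$ and mean $b$ for $j\ge1$. Set
\begin{equation}\label{eqTheta}
\theta=\int_a^b\frac{dm}{1-m^2}=\frac12\log\frac{(1-a)(1+b)}{(1+a)(1-b)},\qquad
\kappa=\int_a^b\frac{m\,dm}{1-m^2}=\frac12\log\frac{1-a^2}{1-b^2}.
\end{equation}
\begin{lem}\label{lemExp}
For TASEP started from $\nu=\nu_{a,b}$ and every local function $f$,
\begin{equation}\label{eqExp}
\E\big[e^{-\theta h(0,t)}f(\eta(t))\big]=e^{-(b-a)t/2}\,\nu(f).
\end{equation}
For $a=b$ this is the invariance of the Bernoulli measures.
\end{lem}
\begin{proof}
Let $q_0=e^{-2\theta}$ and $q_j=1$ for $j\ne0$, and write $\eta^{j,j+1}$ for $\eta$ with the entries $j$ and $j+1$ swapped. The semigroup $P_tf(\eta)=\E_\eta[q_0^{J(t)}f(\eta(t))]$ has the generator
\[
Lf(\eta)=\sum_j\eta_j(1-\eta_{j+1})\big[q_jf(\eta^{j,j+1})-f(\eta)\big].
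\]
This is a bounded perturbation of the TASEP generator, so local functions are a core. By \eqref{eqTheta}, $q_j\,\nu(\eta_j=1,\eta_{j+1}=0)=\nu(\eta_j=0,\eta_{j+1}=1)$ for every $j$. Hence the $j$th term has $\nu$-integral
\[
\nu\big([\eta_{j+1}(1-\eta_j)-\eta_j(1-\eta_{j+1})]f\big)=\nu\big((\eta_{j+1}-\eta_j)f\big).
\]
If $f$ depends only on sites in $(-n,n)$, summing over $-n\le j<n$ gives
\[
\nu(Lf)=\nu\big((\eta_n-\eta_{-n})f\big)=-\tfrac12(b-a)\,\nu(f).
\]
The equality of the outer terms extends to the domain of $L$. Thus $\frac{d}{dt}\nu(P_tf)=-\frac12(b-a)\nu(P_tf)$, which is \eqref{eqExp}.
\end{proof}

The two lemmas together give the parabolic bound, with explicit constants.
\begin{prop}\label{propParabola}
For all $t>0$ and $R\ge0$, with probability at least $1-4e^{-R}$,
\begin{equation}\label{eqParabola}
A_t(u)\le R+1+|u|-u^2\quad\text{for all }|u|\le N+1.
\end{equation}
\end{prop}
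\begin{proof}
Take $a<b$, and let $g$ be a path independent of $w$, with $g(0)=0$ and slopes distributed according to $\nu_{a,b}$. By \eqref{eqTheta},
\[
\tfrac{1+b}2e^{-\theta}+\tfrac{1-b}2e^{\theta}=e^{-\kappa},\qquad \tfrac{1+a}2e^{\theta}+\tfrac{1-a}2e^{-\theta}=e^{\kappa},
\]
so that $\E e^{-\theta g(y)}=e^{-\kappa y}$ for all $y\in\Z$. Apply Lemma~\ref{lemExp} with $f=1$, then Lemma~\ref{lemDual}, and move the average over $g$ inside the supremum:
\begin{equation}
e^{-(b-a)t/2}=\E\sup_{y\in\Z}e^{-\theta w(y,t)-\theta g(y)}\ge\E\sup_{y\in\Z}e^{-\theta w(y,t)-\kappa y}.
\end{equation}
Let $r\ge0$. By Markov's inequality, with probability at least $1-e^{-r}$ we have, for all $y\in\Z$ and hence for all $y\in\R$,
\[
\theta w(y,t)+r\ge\frac{(b-a)t}2-\kappa y=\int_a^b\Big[\frac t2+\frac{y^2}{2t}-\frac t2\Big(m+\frac yt\Big)^2\Big]\frac{dm}{1-m^2}.
\]
Dividing by $\theta\ge b-a$, we obtain on this event
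\begin{equation}\label{eqTangent}
w(y,t)\ge\frac t2+\frac{y^2}{2t}-\frac t2(b-a)^2-\frac r{b-a}\quad\text{whenever }-\frac yt\in[a,b].
\end{equation}

For each integer $0\le k<N-1$ choose $a=k/N$, $b=(k+1)/N$ and $r=R+k$. As $t=2N^3$, the bound \eqref{eqTangent} reads $A_t(u)\le R+1+k-u^2$ for $-u\in[k,k+1]$. The dynamics \eqref{eqU} is symmetric under reflection, so the same estimate applies to $u\in[k,k+1]$. This proves \eqref{eqParabola} for $|u|<N-1$, outside an event of probability at most $2\sum_{k\ge0}e^{-R-k}\le4e^{-R}$. For $N-1\le|u|\le N+1$, the trivial bound $w(y,t)\ge|y|$ gives $A_t(u)\le(N-|u|)^2-u^2\le1-u^2$.
\end{proof}

The next result excludes spikes between grid points.
\begin{prop}\label{propCompare}
Let $M,\e>0$. There are $\lambda>0$ and processes $S_t$, converging weakly to $\sqrt2B(u)-2\lambda u$ uniformly on bounded sets, such that for all large $t$
\[
\Pb\big(A_t-S_t\text{ is non-decreasing on }(-\infty,M]\big)\ge1-\e.
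\]
\end{prop}
\begin{proof}
Let $g$ be the height function started from $\nu_{\lambda/N,\lambda/N}$ and driven by the same clocks as $w$, and put $S_t(u)=[g(0,t)-g(2N^2u,t)]/N$. The slopes of $g(\cdot,t)$ are i.i.d.\ signs with mean $\lambda/N$, so Donsker's theorem gives the stated limit of $S_t$.

We claim that $d=w-g$ never has a positive increment to the left of a negative one. This is true at time $0$, because $|y|-g(y,0)$ is non-increasing for $y\le0$ and non-decreasing for $y\ge0$. After a ring at $j$, the new value
\[
d(j)=\min_\pm w(j\pm1)-\min_\pm g(j\pm1)
\]
lies between $d(j-1)$ and $d(j+1)$. So each of the two new increments next to $j$ is either zero or has the sign of the sum of the two old ones, and the property is preserved. Between silent sites there are only finitely many rings, and the claim follows.

Up to an additive constant, $A_t(u)-S_t(u)$ equals $-d(2N^2u,t)/N$. By the claim, it is non-decreasing on $(-\infty,M]$ as soon as
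\begin{equation}\label{eqOneIncrement}
A_t(M+1)-A_t(M)>S_t(M+1)-S_t(M).
\end{equation}
The left side does not depend on $\lambda$ and is tight by \eqref{eqInput}. The right side converges to a Gaussian variable with mean $-2\lambda$ and variance $2$. Hence, for $\lambda$ large enough, \eqref{eqOneIncrement} has probability at least $1-\e$ for all large $t$.
\end{proof}

It remains to check that every $s$ is a continuity point.
\begin{lem}\label{lemAtoms}
For all $\sigma\ge0$ and $s\in\R$ we have $\Pb(Z=s)=0$.
\end{lem}
\begin{proof}
Let $\sigma>0$. Since $Z$ is attained, it equals either $\Airy(0)$ or the maximum over one of the half-lines $\{\pm u\ge1/n\}$, $n\geq 1$. Such a maximum is the sum of $\sqrt2\sigma B(\pm1/n)$ and an independent variable. So none of these countably many variables has an atom.

Let $\sigma=0$. By stationarity, $Y(x)=\max_u[\Airy(u)-(u-x)^2]$ has the law of $Z$ for every $x$; the maxima are attained by \eqref{eqAiryGrowth}. If $Y(x)=s\ne\Airy(x)$, then a maximizer $u$ differs from $x$, and $Y>s$ strictly between $x$ and $u$. Thus $x$ is isolated from one side in the set $\{Y=s\}$, and a subset of $\R$ has only countably many such points. Integrating over $x\in[0,1]$ and using Fubini's theorem gives $\Pb(Z=s)\le\Pb(\Airy(0)=s)=0$.
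\end{proof}

This completes the proof of Theorem~\ref{thmMain}.

\section{Necessity of the growth condition}\label{sectNec}
For Proposition~\ref{propSharp}(a) we need a lower bound on $A_t$ at one point, and here we do quote a tail estimate. For integers $m\ge n\ge1$, let $T(m,n)$ be the time at which $w(m-n,\cdot)$ reaches $m+n$. By~\cite[Proposition~1.4]{Jo00} it is distributed as the largest eigenvalue of a complex Wishart matrix with parameters $m,n$. Hence, by~\cite[Theorem~2]{LR10}, there is an absolute constant $C$ with
\begin{equation}\label{eqLR}
\Pb\big(T(m,n)\le(1-\e)(\sqrt m+\sqrt n)^2\big)\le Ce^{-mn\e^3/C},\qquad0<\e\le1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propSharp}(a)]
We first show that, for some $R$ and all large $t$,
\begin{equation}\label{eqLower}
\Pb\big(A_t(u)\ge-4u^2-R\big)\ge\tfrac12\quad\text{for every }u\in\R.
\end{equation}
For an integer $0\le y\le t/2$, let $H$ be the least integer of the same parity as $y$ with $H\ge t/2+y^2/(2t)+RN$. Put $m=(H+y)/2$ and $n=(H-y)/2$. Then $m\ge n\ge t/16$ and
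\[
(\sqrt m+\sqrt n)^2=H+\sqrt{H^2-y^2}\ge t+RN.
\]
With $\e=RN/(t+RN)$, the estimate \eqref{eqLR} gives $\Pb(w(y,t)\ge H)\le Ce^{-cR^3}$ for large $t$, where $c>0$ is absolute. Choose $R$ so that this is at most $1/2$, and increase it by $1$ to absorb rounding. By symmetry, \eqref{eqLower} follows for $|u|\le N/2$. For $|u|>N/2$ it follows from the case $u=0$, since $A_t(u)\ge A_t(0)-2N|u|\ge A_t(0)-4u^2$.

Now condition on $X_t$ and apply \eqref{eqLower} at the leftmost maximizer of $X_t(u)-4u^2$. Because $X_{t/8}(4u)=2X_t(u)$, the maximal value is $G_{t/8}/2$. So, with $Z_t$ as in \eqref{eqZ},
\[
\Pb(Z_t>r-R)\ge\tfrac12\,\Pb(G_{t/8}>2r)\quad\text{for all }r.
\]
If \eqref{eqMain} holds, the left side tends to $1-F^{(\sigma)}(r-R)$ as $t\to\infty$. By \eqref{eqAiryGrowth} this vanishes as $r\to\infty$, which gives Assumption~\ref{assB}.
\end{proof}

\appendix
\section{A spatially homogeneous counterexample}\label{appExample}
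We cut periodic families of deep notches into a flat profile. The $i$th family always violates the growth condition at a prescribed time $t_i$. Its period is random and spread over so many scales that any fixed diffusive scale is unlikely to detect it.

\begin{proof}[Proof of Proposition~\ref{propSharp}(b)]
Let $k_r=2^{5^r}$ for $r\ge0$, so that $k_r^4\sum_{p>r}k_p^{-1}\le1$. Take independent $K_i$, $i\ge1$, with $K_i$ uniform on $\{k_{i+1},\dots,k_{i+i^2}\}$, and set
\[
n_i=i^2k_{i+i^2},\qquad H_i=2n_iK_i^2,\qquad P_i=2n_i^2K_i.
\]
Then $H_i/P_i\le i^{-2}$. Independently, let $\Lambda_0$ be a uniformly chosen coset of $2\Z$ in $\Z$, and put $H_0=0$. Given these choices, let the $\Lambda_i$ be independent and uniform among the cosets of $P_i\Z$ contained in $\Lambda_0$. Define
\begin{equation}\label{eqExample}
g(y)=\inf_{i\ge0}\,[\dist(y,\Lambda_i)-H_i],\qquad h(y,0)=g(y)-g(0),\qquad y\in\Z.
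\end{equation}
The law of $g$ is translation invariant, and $g\le1$. For integers $i,\ell\ge1$, the $i$th term can affect $g$ on $[-\ell,\ell]$ only if $\Lambda_i$ meets $[-\ell-H_i,\ell+H_i]$. Given $K_i$, this has probability at most
\begin{equation}\label{eqHit}
\min\{1,3\ell/P_i\}+3i^{-2}.
\end{equation}
By the Borel-Cantelli lemma, $g$ is locally the minimum of finitely many paths of equal parity. Hence it is a path.

We check Assumption~\ref{assA} with $\sigma=0$. Fix $\e>0$, and let $p_i(\ell)$ be the probability that the $i$th term in \eqref{eqExample} is at most $-\e\sqrt\ell$ somewhere in $[-\ell,\ell]$. This requires $H_i\ge\e\sqrt\ell$, so for each $i$ we have $p_i(\ell)=0$ when $\ell$ is large. For a bound uniform in $\ell$, let $r$ be the least index with $2n_ik_r^2\ge\e\sqrt\ell$. Only the values $K_i=k_p$ with $p\ge r$ contribute, each has probability at most $i^{-2}$, and $\ell\le4n_i^2k_r^4/\e^2$. Thus \eqref{eqHit} gives
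\[
p_i(\ell)\le i^{-2}\Big(1+\sum_{p>r}\frac{6k_r^4}{\e^2k_p}\Big)+3i^{-2}\le(4+6\e^{-2})\,i^{-2}.
\]
By dominated convergence $\sum_ip_i(\ell)\to0$. So $\ell^{-1/2}\max_{|y|\le\ell}|h(y,0)|\to0$ in probability, as required.

Finally, take $t_i=2n_i^3$, so that $N=n_i$. The set $\Lambda_i$ contains a point $y=2N^2u$ with $|u|\le K_i/2$, and there $X_{t_i}(u)\ge2K_i^2+g(0)/n_i$. Hence $G_{t_i}\ge K_i^2+g(0)/n_i\to\infty$ almost surely. Assumption~\ref{assB} fails, and by part (a) so does \eqref{eqMain}.
\end{proof}

The same happens for every $\sigma>0$. Alternate the slopes above with those of an independent Markov chain from Remark~\ref{remMoment} with diffusion coefficient $2\sigma^2$, and shift by $0$ or $1$ with equal probabilities. The result is translation invariant and satisfies Assumption~\ref{assA} with the given $\sigma$. At time $t_i$ the notch now lies at $|u|\le K_i$, where the chain changes $X_{t_i}$ only by a term of order $\sqrt{K_i}$ in probability. So $G_{t_i}$ still diverges in probability.

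\end{document}
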